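\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A short proof of the gluing theorems for asymptotically cylindrical special Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{hypothesis}[defin]{Hypothesis}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaone}{Theorem A1}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
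\newcommand{\SLing}{\mathrm{SLing}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Talbot showed that a matching pair of asymptotically cylindrical special Lagrangian submanifolds can be glued to give a closed special Lagrangian, and that the gluing map is a local diffeomorphism of moduli spaces. We give short proofs of both theorems, which need neither weighted Fredholm theory nor a formula for the derivative of the gluing map. The argument also shows that the gluing map is an open embedding on a neighbourhood independent of the length of the neck.
\end{abstract}
\maketitle

\section{Introduction}

A Calabi--Yau manifold of complex dimension $n$ carries a K\"ahler form $\omega$ and a holomorphic volume form $\Omega$. Its special Lagrangian submanifolds are those of real dimension $n$ on which $\omega$ and $\Im\Omega$ vanish. Harvey and Lawson \cite{HL} showed that they minimise volume, and McLean \cite{McLean} showed that the closed ones move in smooth moduli spaces. Closed examples are hard to find. When the ambient manifold consists of two asymptotically cylindrical pieces joined by a long neck, one can hope to assemble them from special Lagrangians in the pieces. Talbot \cite{Talbot} proved that this is possible, and described the effect on moduli spaces. The purpose of this paper is to give simpler proofs of those results.

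The first is the existence theorem.

\begin{thma}[Theorem \ref{thm:A}]
Let $M_1$ and $M_2$ be matching asymptotically cylindrical Calabi--Yau manifolds. Assume that the manifold $M^T$, formed by joining them along a neck of length about $2T$, has a Calabi--Yau structure as in Hypothesis \ref{hyp}. Let $L_i\subset M_i$ be matching asymptotically cylindrical special Lagrangians. For all large $T$, the closed submanifold obtained by cutting off and joining $L_1$ and $L_2$ is carried to a special Lagrangian $L^T$ by a normal vector field which is exponentially small in $T$ with all its derivatives.
\end{thma}

We deduce it from the following perturbation result, whose proof is sketched in \cite{Talbot}.

\begin{thmaone}[Theorem \ref{thm:A1}]
A closed $n$-dimensional submanifold on which $\omega$ and $\Im\Omega$ are exact and sufficiently small can be perturbed to a special Lagrangian. The smallness required depends only on local bounds for the embedding and the ambient structure, and on a bound for the inverse of $d+d^*$ on the submanifold.
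\end{thmaone}

The second main theorem concerns deformations.

\begin{thmb}[Theorems \ref{thm:pairs} and \ref{thm:B}]
In the setting of Theorem A, the matching pairs of special Lagrangian deformations of $(L_1,L_2)$ form a manifold near $(L_1,L_2)$. This point has a neighbourhood $U$ such that, for all large $T$, the gluing map is a diffeomorphism from $U$ onto an open set of special Lagrangian deformations of $L^T$.
\end{thmb}

Our gluing map is the one defined in \cite{Talbot}, and Hypothesis \ref{hyp} is the assumption made there. The statements are slightly stronger in two ways. The gluing map is injective on a neighbourhood that does not shrink with $T$, and the cross-section of $M_i$ need not split off a circle.

Most of the work in \cite{Talbot} goes into Theorem B. The derivatives of the cut-off and of the perturbation are computed using Jacobi fields and the variation of the Laplacian. Their composite is then compared with Nordstr\"om's gluing isomorphism for harmonic forms \cite{Nordstrom}. The manifold of matching pairs is built from the separate moduli spaces of $L_1$ and $L_2$, by amending the theory of Salur and Todd \cite{SalurTodd} and studying how the two sets of limits intersect. Theorem A rests on a comparison with auxiliary $SU(n)$ structures and on eigenvalue bounds of Chanillo and Treves \cite{CT}.

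Three changes let us do without all of this. First, we reduce Theorem B to a count of dimensions. A finite-dimensional family of submanifolds is detected at finitely many points, and gluing hardly moves the submanifolds near those points, so the gluing map is an injective immersion. Secondly, we treat a matching pair as one object and apply the implicit function theorem to it once. A single lemma about functions shows both that the linearisation is onto and that its kernel has dimension $b^1(L^T)$. Thirdly, in Theorem A we compute the linearisation exactly on a submanifold that need not be Lagrangian, and we bound its inverse by compressing the neck to a fixed length. Apart from McLean's theorem for closed submanifolds, we quote only textbook results: interior Schauder theory, Hodge theory on closed manifolds and the Mayer--Vietoris sequence.

Several of these devices are borrowed. Studying a gluing map by restriction to compact pieces is familiar from gauge theory; see \cite[Chapter 7]{DK}. Deforming a totally real submanifold along $J$ times a tangent vector is central to the work of Lotay and Pacini \cite{LP}. Comparing metrics through primitives of least norm goes back to Dodziuk \cite{Dodziuk}, and Langlais \cite{Langlais} gives sharp spectral estimates for long necks. Proposition \ref{prop:laplace} is a known consequence of Lockhart--McOwen theory \cite{LM} (see \cite[\S4.1]{CLL}), which we prove directly by Widman's hole-filling method \cite{Widman}. The dimension found in Proposition \ref{prop:dim} also follows from \cite[Theorem 3.1]{Nordstrom}.

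There are related gluing theorems in other settings. Joyce \cite[Theorem 5.3]{Joyce} perturbs submanifolds that are already Lagrangian. Chiu, Li and Lin \cite{CLL} glue asymptotically cylindrical special Lagrangians in the flat space $T^*T^n$. Bera \cite{Bera} glues associative submanifolds under a transversality hypothesis.

The paper is organised as follows. Section \ref{sec:acyl} contains the Riemannian preliminaries. In section \ref{sec:sl} we linearise the special Lagrangian equation and construct the manifold of matching pairs. Section \ref{sec:approx} estimates the approximate gluing, and section \ref{sec:sling} perturbs it, proving Theorems A1 and A. The proof of Theorem B is completed in section \ref{sec:B}.

\section{Asymptotically cylindrical geometry}\label{sec:acyl}

In this section we fix our norms, define the objects to be glued, and solve the one linear equation that we need on a noncompact manifold. Throughout, $\mu\in(0,1)$ is fixed, and $\psi\colon\R\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

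\subsection{Norms}

We shall need estimates that are uniform over a collection of manifolds, such as all the $M^T$. Each manifold will have an atlas of unit balls for which the concentric balls of half the radius still cover. The derivatives of the transition maps of any given order are to be bounded by one constant for the whole collection.

A tensor field or map is \emph{bounded} if its local expressions have the same property. For a metric we require this of the inverse too. A \emph{bounded family} depends on a parameter $s$ in a closed ball $S$ of a finite-dimensional vector space, and derivatives in $s$ are then included in the requirement. We write $\|\cdot\|_k$ for the supremum over all charts of the $C^{k,\mu}$ norm, normalised so as to increase with $k$. It is uniformly equivalent to the H\"older norm defined by any bounded metric. The letters $C$ and $c$ denote positive constants depending only on such bounds, and so never on $T$ or $s$.

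\begin{lem}\label{lem:local}
The following hold with uniform constants.
\begin{enumerate}[(i)]
\item A bounded field or family $u$ satisfies $\|u\|_{C^k}\le C_k\|u\|_{C^0}^{1/2}$ on each chart.
\item If $E(x,z)$ is bounded for $|z|\le r$, then $z\mapsto E(\cdot,z(\cdot))$ is a smooth map from $\{\|z\|_k<r\}$ to $C^{k,\mu}$, with bounded derivatives of each order.
\item Let $E(x,s,u,p)$ be bounded. Let $s\mapsto u_s$ be a smooth map to $C^{2,\mu}$ such that $E(x,s,u,\partial u)=0$, and suppose that $|\sum_a\xi_aE_{p_a}w|\ge c|\xi||w|$ along $u$ for all $\xi$ and $w$. Then $u$ is smooth in $(x,s)$, and each $\|\partial_s^ju\|_k$ is bounded in terms of the norms $\|\partial_s^iu\|_2$ with $i\le j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the interpolation inequality $\|u\|_{C^k}^2\le C\|u\|_{C^0}\|u\|_{C^{2k}}$. Part (ii) follows from Taylor's formula, as $C^{k,\mu}$ is a Banach algebra.

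For (iii), differentiate the equation in $x_a$, multiply by the transpose of $E_{p_a}$ and sum over $a$. This gives a strongly elliptic system
\[
\sum_{a,b}E_{p_a}^{\mathsf T}E_{p_b}\,\partial_a\partial_bu=H(x,s,u,\partial u)
\]
with $H$ bounded. If $u\in C^{k,\mu}$ with $k\ge2$, then the coefficients and the right-hand side lie in $C^{k-1,\mu}$. Interior Schauder theory \cite[Chapter 6]{Morrey} gives $u\in C^{k+1,\mu}$ with an estimate, and we iterate. Differentiating $j$ times in $s$ gives a linear system for $\partial_s^ju$ with the same principal part, and the claim follows by induction on $j$.
\end{proof}

The exponential map of a bounded metric is bounded on short vectors, since it solves an ordinary differential equation with bounded coefficients. Hence anything built from bounded data by differentiation, composition, the exponential map or the inverse function theorem (with uniformly invertible derivative) is bounded. If two sets of data differ by $O(\eta)$ in every $C^k$ near a point, then the results differ there by $O(\eta)$ in $C^0$, by the mean value theorem and Gronwall's inequality.

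Below there will be a cylindrical coordinate $t$ and a neck length $T$. A bounded object is \emph{decaying} if it is $O(e^{-\epsilon|t|})$, and \emph{exponentially small} if it is $O(e^{-\epsilon T})$, for some $\epsilon>0$. By Lemma \ref{lem:local}(i), all its derivatives then satisfy the same kind of estimate, with a common rate. The previous paragraph shows that a decaying or exponentially small change in the data produces a change of the same kind in the result. We use this without further comment.

Finally, a bounded map $f$ is a \emph{uniform embedding} if $d(f(x),f(y))\ge c\min\{1,d(x,y)\}$. Such a map has a tubular neighbourhood of uniform radius, and the inequality persists, with a smaller $c$, under $C^1$-small perturbations.

\subsection{Matching pairs and their patching}

It is convenient to regard the two pieces as a single disconnected manifold.

\begin{defin}\label{def:pair}
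A \emph{pair} with cross-section $N$ is a manifold $M=M_1\sqcup M_2$, where $M_1$ and $M_2$ are formed from compact manifolds with boundary $N$ by attaching the ends $N\times[0,\infty)$ and $N\times(-\infty,0]$ respectively. We write $t$ for the second coordinate and put $t=0$ on the compact parts. The atlas consists of finitely many charts on the compact parts and the translates of finitely many on the ends.

A tensor field $\xi$ on $M$ is \emph{matching} if on both ends it differs by a decaying term from one and the same translation invariant field $\tilde\xi$ on $N\times\R$, called its \emph{limit}. A matching metric is \emph{asymptotically cylindrical} if its limit is a product $g_N+dt^2$.
\end{defin}

Two manifolds that match as in \cite[Definition 2.8]{Talbot} form a pair in this sense: we identify their limit cylinders by the matching diffeomorphism together with the reversal of $t$.

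\begin{defin}\label{def:sub}
A \emph{matching submanifold} $L=L_1\sqcup L_2$ of $M$ is the image of a pair $\Sigma=\Sigma_1\sqcup\Sigma_2$, with cross-section $K$, under an embedding $f$ as follows. We require that $f(\Sigma_i)\subset M_i$, and that on both ends $f$ differs by a decaying term from $\tilde f=\iota\times\id\colon K\times\R\to N\times\R$, for one embedding $\iota\colon K\to N$.
\end{defin}

Such an $f$ is a uniform embedding, and it pulls back an asymptotically cylindrical metric to another. We can always arrange that $f=\exp_{\tilde f}w$ for large $|t|$, with $w$ a decaying normal field along $\tilde f$. Indeed, nearest-point projection to the cylinder gives a map of the ends of $\Sigma$ that differs from the identity by a decaying term. Far along the ends we cut this map off to a diffeomorphism of $\Sigma$, and we reparametrise by its inverse. This works equally for bounded families. Thus Definition \ref{def:sub} agrees with \cite[Definitions 2.12 and 2.14]{Talbot}.

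A decaying closed form $\xi$ on $\{|t|\ge R\}$ has the decaying primitive
\begin{equation}\label{eq:primitive}
-\int_t^{\pm\infty}\iota_{\partial_t}\xi,
\end{equation}
where the sign is that of $t$. We can now describe the patching. Put $\psi_T=\psi(|t|-T+1)$.

\begin{defin}\label{def:patch}
The closed manifold $M^T$ is formed from the two \emph{halves} $M_i\cap\{|t|<T+1\}$ by identifying $(y,t)\in M_1$ with $(y,t-2T-1)\in M_2$ for $T<t<T+1$. It inherits an atlas from $M$. We define $\Sigma^T$ in the same way.

For a closed matching form $\xi$, write $\xi-\tilde\xi=d\eta$ on the ends with $\eta$ decaying, and put $\hat\xi=\xi-d(\psi_T\eta)$. For $f$ as above and large $T$, let $\hat f$ be $f$ with $w$ replaced by $(1-\psi_T)w$. Where $|t|\ge T$ we have $\hat\xi=\tilde\xi$ and $\hat f=\tilde f$. They therefore define a closed form $\gamma_T\xi$ on $M^T$ and a map $f^T\colon\Sigma^T\to M^T$. The image of $f^T$ is the \emph{approximate gluing} of $L$.
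\end{defin}

\subsection{The Laplacian on functions}

Let $C^{k,\mu}_\delta$ be the space of fields whose $C^{k,\mu}$ norm on the chart centred at height $t$ is $O(e^{-\delta|t|})$, with the corresponding weighted supremum norm.

\begin{prop}\label{prop:laplace}
Let $\Sigma$ be a pair with an asymptotically cylindrical metric. There is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and the function $h\in C^{0,\mu}_\delta$ has integral zero over each component of $\Sigma$, then there is a function $u$ with $d^*du=h$ and $du\in C^{1,\mu}_\delta$.
\end{prop}

\begin{proof}
We work on one component, and may assume that $t\ge0$ there. Let $V$ be the space of functions $\varphi$ with $d\varphi\in L^2$, modulo constants. Consider an end $K'\times[0,\infty)$ with $K'$ connected. For integers $l\ge0$ put $A_l=K'\times[l,l+1]$ and $A_{\ge l}=K'\times[l,\infty)$, and let $\varphi_l$ be the mean of $\varphi$ on $A_l$. The Poincar\'e inequality and integration in $t$ give
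\[
\|\varphi-\varphi_l\|_{L^2(A_l)}\le C\|d\varphi\|_{L^2(A_l)},\qquad
\|\varphi-\varphi_l\|_{L^2(A_{l+i})}\le C(1+i)\|d\varphi\|_{L^2(A_{\ge l})}.
\]
Summing over $i$, we find a constant $C_h$, depending on $h$ and $\delta$, such that
\begin{equation}\label{eq:tail}
\int_{A_{\ge l}}|h||\varphi-\varphi_l|\le C_he^{-\delta l}\|d\varphi\|_{L^2(A_{\ge l})}.
\end{equation}
Take $l=0$ and use also the Poincar\'e inequality on $\{t\le1\}$. We see that $V$ is a Hilbert space with norm $\|d\varphi\|_{L^2}$, and that $\varphi\mapsto\int h\varphi$ is continuous on it. This functional is well defined because $\int h=0$. Hence there is $u\in V$ with $\int\langle du,d\varphi\rangle=\int h\varphi$ for all $\varphi\in V$.

Let $I_l=\int_{A_{\ge l}}|du|^2$. Take $\varphi=\psi(t-l)(u-u_l)$ on the chosen end and zero elsewhere. The Poincar\'e inequality on $A_l$ and \eqref{eq:tail} give
\[
I_{l+1}\le C(I_l-I_{l+1})+C_he^{-\delta l}I_l^{1/2}\le C(I_l-I_{l+1})+\tfrac12I_l+\tfrac12C_h^2e^{-2\delta l}.
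\]
Thus $I_{l+1}\le qI_l+C_h^2e^{-2\delta l}$, where $q=(C+\frac12)/(C+1)<1$ depends only on $\Sigma$. If $e^{-2\delta}>q$, it follows that $I_l=O(e^{-2\delta l})$. The interior Schauder estimate for $u-u_l$ near $A_l$ now gives $du\in C^{1,\mu}_\delta$.
\end{proof}

\section{Special Lagrangians}\label{sec:sl}

We now introduce the nonlinear map whose zeros are the special Lagrangians near a given submanifold, and compute its linearisation. In subsection \ref{ssec:pairs} we apply this to a matching pair and prove the first assertion of Theorem B.

\subsection{Definitions}

\begin{defin}
A \emph{Calabi--Yau structure} on a $2n$-manifold consists of closed forms $\Omega$ and $\omega$ which, in a suitable basis of each tangent space, are $dz_1\wedge\dots\wedge dz_n$ and $\frac i2\sum dz_a\wedge d\bar z_a$. We put
\[
\Phi=(\omega,-\Im\Omega),
\]
and call an $n$-dimensional submanifold \emph{special Lagrangian} if $\Phi$ restricts to zero on it. A \emph{matching pair of asymptotically cylindrical Calabi--Yau manifolds} is a pair $M$ with a matching Calabi--Yau structure, whose limit is a Calabi--Yau structure and whose metric is asymptotically cylindrical.
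\end{defin}

The complex structure $J$ and the metric $g$ depend smoothly on $(\Omega,\omega)$ at each point, and $\omega(u,w)=g(Ju,w)$. Operations on pairs of forms, such as $\Phi$, are performed componentwise.

\subsection{The deformation map}\label{ssec:F}

In this subsection $f\colon\Sigma\to M$ is any uniform embedding of an $n$-manifold in a manifold with a bounded Calabi--Yau structure. We give $\Sigma$ the induced metric and assume that $\phi=f^*\Phi$ is small in $C^0$.

\begin{lem}\label{lem:algebra}
The form $\Re\Omega$ orients $\Sigma$. There is a bounded isomorphism $\alpha\mapsto v_\alpha$ from $T^*\Sigma$ to the normal bundle such that
\[
f^*(\iota_{v_\alpha}\Phi)=(\alpha,\ {*\alpha}+B\alpha).
\]
In oriented orthonormal frames, the linear map $B$ is a universal smooth function of $\phi$ that vanishes at $\phi=0$.
\end{lem}

\begin{proof}
For a tangent vector $u$, let $Au$ be the tangential part of $Ju$. Then $g(Au,w)=\omega(u,w)$ for tangent $w$, so $A$ is just $f^*\omega$ regarded as an endomorphism. An orthonormal basis $e_1,\dots,e_n$ of the tangent space has Hermitian Gram matrix $\delta_{ab}+i\omega(e_a,e_b)$. Hence $|\Omega(e_1,\dots,e_n)|^2=\det(1+iA)$. It follows that $f^*\Re\Omega$ is nowhere zero, and that for the resulting orientation
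\[
f^*\Re\Omega=\rho\,\vol,\qquad\rho=\big(\det(1+iA)-|f^*\Im\Omega|^2\big)^{1/2}.
\]
Given $\alpha$, put $u=(1+A^2)^{-1}\alpha^\sharp$ and $v_\alpha=Au-Ju$, which is normal. Since $\iota_{Ju}\Omega=i\,\iota_u\Omega$ and $\iota_u\vol=*u^\flat$, we have
\[
f^*(\iota_{v_\alpha}\omega)=(A^2u+u)^\flat=\alpha,\qquad
-f^*(\iota_{v_\alpha}\Im\Omega)=\rho\,{*u^\flat}-\iota_{Au}f^*\Im\Omega.
\]
The first identity shows that $\alpha\mapsto v_\alpha$ is injective, and so an isomorphism. The second defines $B$.
\end{proof}

Following McLean, for a small one-form $\alpha$ we put
\[
f[\alpha]=\exp_fv_\alpha,\qquad F(\alpha)=f[\alpha]^*\Phi,\qquad D\alpha=(d\alpha,\ d{*\alpha}).
\]
Every submanifold $C^1$-close to $f(\Sigma)$ is the image of exactly one $f[\alpha]$, and it is special Lagrangian precisely when $F(\alpha)=0$. As $\Phi$ is closed, the homotopy formula gives
\begin{equation}\label{eq:homotopy}
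F(\alpha)=\phi+dP(\alpha),\qquad P(\alpha)=\int_0^1f[\tau\alpha]^*\big(\iota_{\partial_\tau f[\tau\alpha]}\Phi\big)\,d\tau.
\end{equation}
In charts, both $F(\alpha)$ and $P(\alpha)$ are bounded functions of $(x,\alpha,\partial\alpha)$. Lemma \ref{lem:algebra} gives $F'(0)\beta=D\beta+(0,d(B\beta))$. Hence, by Lemma \ref{lem:local}(ii), for $\|\phi\|_2$ and $\|\alpha\|_2$ small we have
\begin{equation}\label{eq:near}
\|F'(\alpha)\beta-D\beta\|_1\le C_1(\|\phi\|_2+\|\alpha\|_2)\|\beta\|_2,
\end{equation}
with a uniform constant $C_1$. The coefficients of the operators $F'(\alpha)$ and $D$ are likewise close. The symbol of $D$ is injective, so Lemma \ref{lem:local}(iii) applies to small solutions of $F(\alpha)=0$.

The Hodge Laplacian of $\alpha$ is determined by the first derivatives of $D\alpha$. Thus on each chart $O$, with concentric half-size ball $O'$, we have the Schauder estimate
\begin{equation}\label{eq:schauder}
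\|\alpha\|_{C^{2,\mu}(O')}\le C\big(\|D\alpha\|_{C^{1,\mu}(O)}+\|\alpha\|_{L^2(O)}\big).
\end{equation}
It holds for every $C^1$ form $\alpha$ for which the right-hand side is finite.

Suppose now that $\Sigma$ is closed. Let $\Pi$ be the $L^2$ projection onto harmonic one-forms, and let $\cE$ be the Banach space of pairs of exact $C^{1,\mu}$ forms of degrees $2$ and $n$. By Hodge theory, $D$ is an isomorphism from $\ker\Pi\subset C^{2,\mu}$ to $\cE$. We write $G$ for its inverse and $\Lambda\ge1$ for any upper bound on the norm of $G$. We shall also use the following result.

\begin{thm}[McLean {\cite[Theorem 3-6]{McLean}}]\label{thm:mclean}
If $\Sigma$ is closed and $\phi=0$, then the small solutions of $F(\alpha)=0$ are smooth and form a manifold on which $\Pi$ is a chart. Thus the special Lagrangians in $M$ diffeomorphic to $\Sigma$ form a smooth manifold of dimension $b^1(\Sigma)$.
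\end{thm}

\subsection{Deformation theory of matching pairs}\label{ssec:pairs}

Let $M$ be a matching pair of asymptotically cylindrical Calabi--Yau manifolds, and let $L=f(\Sigma)$ be a matching special Lagrangian. Then $\phi=0$ and $\tilde f^*\tilde\Phi=0$. The orientations of both ends of $\Sigma$ come from $\Re\tilde\Omega$, so $*$ preserves matching forms.

Let $\alpha$ be a small matching one-form. The limit of $v_\alpha$ is normal to $K\times\R$, and hence tangent to $N$, so $f[\alpha]$ again satisfies Definition \ref{def:sub}. Conversely, if a matching submanifold is the image of $f[\alpha]$ with $\alpha$ small, then on both ends $\alpha$ converges to the form describing its limit cylinder as a graph over $K\times\R$. So $\alpha$ is matching. The \emph{matching deformations} of $L$ are therefore given by the small matching solutions of $F(\alpha)=0$.

We topologise them by the extended weighted norms, as in \cite{Talbot}. Fix $\delta>0$ smaller than $\delta_0$ and than the decay rates of the metric on $\Sigma$ and of the local expressions for $F$ and $P$. Let $\cC^k$ be the Banach space of forms $\psi(|t|)\tilde\xi+\xi'$ on $\Sigma$, where $\tilde\xi$ is a translation invariant $C^{k,\mu}$ form on $K\times\R$ and $\xi'\in C^{k,\mu}_\delta$. Applying \eqref{eq:schauder} first to the limit and then to the decaying part shows that, for one-forms,
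\begin{equation}\label{eq:gain}
\alpha\in\cC^1\text{ and }D\alpha\in\cC^1\quad\Longrightarrow\quad\alpha\in\cC^2.
\end{equation}

Let $K_j$ be the components of $K$. If a one-form $\beta\in\cC^1$ has limit $b+b_0\,dt$, with $b$ a one-form and $b_0$ a function on $K$, put $\flux(\beta)=(\int_{K_j}b_0)_j$. Let $W$ be the space of vectors $(\lambda_j)$ such that, for each component of $\Sigma$, the sum of the $\lambda_j$ over its ends is zero. When $d^*\beta$ decays, the divergence theorem shows that it has integral zero over every component if and only if $\flux(\beta)\in W$.

\begin{lem}\label{lem:hodge}
For every one-form $\beta\in\cC^1$ and every $\lambda\in W$, there is a function $u$ with $du\in\cC^1$ such that $\beta+du$ is coclosed and has flux $\lambda$.
\end{lem}

\begin{proof}
On the closed manifold $K$, solve $d^*(b+du_K)=0$, and choose a locally constant function $a$ with $\int_{K_j}(b_0+a)=\lambda_j$ for all $j$. Put $u_0=\psi(|t|)(u_K+at)$. Then $du_0\in\cC^1$, and $\beta+du_0$ has flux $\lambda$ and a coclosed limit. So $d^*(\beta+du_0)$ lies in $C^{0,\mu}_\delta$ and has integral zero over every component. Proposition \ref{prop:laplace} gives $u_1$ with $du_1\in C^{1,\mu}_\delta$ and $d^*(\beta+du_0+du_1)=0$. Take $u=u_0+u_1$.
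\end{proof}

\begin{prop}\label{prop:dim}
The space $\cH$ of one-forms $\alpha\in\cC^2$ with $D\alpha=0$ has dimension $b^1(\Sigma^T)$.
\end{prop}

\begin{proof}
The two halves of $\Sigma^T$ give the Mayer--Vietoris sequence
\[
H^0(\Sigma)\xrightarrow{r_0}H^0(K)\longrightarrow H^1(\Sigma^T)\longrightarrow H^1(\Sigma)\xrightarrow{r_1}H^1(K),
\]
in which $r_0$ and $r_1$ are the differences of the restrictions from $\Sigma_1$ and $\Sigma_2$. By definition $W$ is the annihilator of the image of $r_0$, so $b^1(\Sigma^T)=\dim\ker r_1+\dim W$. It suffices to show that
\[
\cH\longrightarrow\ker r_1\oplus W,\qquad\alpha\longmapsto([\alpha],\flux(\alpha))
\]
is bijective.

A class in $\ker r_1$ has a representative $\beta$ that agrees on both ends, for $|t|\ge1$, with the pullback of one closed form on $K$. Lemma \ref{lem:hodge} and \eqref{eq:gain} then give surjectivity.

Suppose that $\alpha=du\in\cH$ has zero flux. Its limit $b+b_0\,dt$ is closed and coclosed, so $b$ is harmonic and $b_0$ is locally constant. As $b$ is exact and $b_0$ has integral zero over each $K_j$, the limit vanishes. Thus $du$ decays and $u$ is bounded. Integration by parts gives $\int|du|^2=0$.
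\end{proof}

\begin{thm}\label{thm:pairs}
Near $0$, the zero set of $F$ in $\cC^2$ is a smooth manifold of dimension $b^1(\Sigma^T)$, whose germ does not depend on $\delta$. It is parametrised by $s\mapsto\zeta_s=s+O(|s|^2)$, with $s$ in a small closed ball $S\subset\cH$. The $\zeta_s$ form a bounded family of matching forms.
\end{thm}

\begin{proof}
We first check that $F$ and $P$ are smooth maps from a ball in $\cC^2$ to $\cC^1$. In charts, each has the form $E(x,z)$ with $z=(\alpha,\partial\alpha)$. On both ends $E$ differs by a decaying term from the same translation invariant function $\tilde E$, and
\[
E(x,z)-\tilde E(x,\tilde z)=(E-\tilde E)(x,z)+\Big(\int_0^1\tilde E_z\big(x,\tilde z+\tau(z-\tilde z)\big)\,d\tau\Big)(z-\tilde z).
\]
The claim follows from Lemma \ref{lem:local}(ii), since the factors $E-\tilde E$ and $z-\tilde z$ absorb the weight $e^{\delta|t|}$.

Let $Z$ be the space of pairs $(\gamma,\sigma)\in\cC^1$, of degrees $1$ and $n-1$, whose exterior derivatives also lie in $\cC^1$. It is a Banach space in the graph norm, and we give $dZ\cong Z/\ker d$ the quotient norm. Since $dP=F$, the map $P$ is smooth into $Z$. Hence $F$ is smooth into $dZ$, and its derivative at $0$ is $D$.

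This derivative is onto. Given $(\gamma,\sigma)\in Z$, write $\sigma=*\sigma'$. Lemma \ref{lem:hodge} gives $u$ such that $\gamma-\sigma'+du$ is coclosed. Then $\alpha=\gamma+du$ satisfies $D\alpha=(d\gamma,d\sigma)$, and $\alpha\in\cC^2$ by \eqref{eq:gain}.

The implicit function theorem and Proposition \ref{prop:dim} now give the manifold and its parametrisation. By Lemma \ref{lem:local}(iii), the family $\zeta_s$ is bounded, and hence so is the family of limits. Their difference is $O(e^{-\delta|t|})$, so it is decaying. Finally, decreasing $\delta$ embeds our manifold smoothly in another of the same dimension, and so does not change the germ.
\end{proof}

\section{The approximate special Lagrangian}\label{sec:approx}

In this section we state the assumption on the ambient gluing and collect the properties of the approximate gluing of submanifolds. We keep the notation of subsection \ref{ssec:pairs}, and write $f_s=f[\zeta_s]$ and $L_s=f_s(\Sigma)$ for $s\in S$. After reparametrising as explained below Definition \ref{def:sub}, we obtain maps $f_s^T\colon\Sigma^T\to M^T$ from Definition \ref{def:patch}.

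\begin{hypothesis}[cf.\ {\cite[Hypothesis 4.1]{Talbot}}]\label{hyp}
For all large $T$, the manifold $M^T$ has a Calabi--Yau structure $(\Omega^T,\omega^T)$ such that $\Omega^T-\gamma_T\Omega$ and $\omega^T-\gamma_T\omega$ are exponentially small, and the classes $[\Im\Omega^T]$ and $[\omega^T]$ are real multiples of $[\gamma_T\Im\Omega]$ and $[\gamma_T\omega]$ respectively.
\end{hypothesis}

For the validity of this hypothesis when $n=3$, see \cite{Talbot3} and \cite[\S4]{Talbot}. We assume it from now on, and write $\Phi^T=(\omega^T,-\Im\Omega^T)$.

\begin{prop}\label{prop:approx}
For large $T$, the following hold uniformly in $T$ and in $s\in S$.
\begin{enumerate}[(i)]
\item The structures $(\Omega^T,\omega^T)$ are bounded, the $f_s^T$ form a bounded family of uniform embeddings, and the family $\phi_s^T=(f_s^T)^*\Phi^T$ is exponentially small.
\item The forms $\phi_s^T$ are exact.
\item In the induced metric, $\Vol(\Sigma^T)\le CT$, and we may take $\Lambda=CT^{3/2}$.
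\end{enumerate}
\end{prop}

\begin{proof}
(i) On each half, $(\Omega^T,\omega^T)$ and $f_s^T$ differ from $(\Omega,\omega)$ and $f_s$ by exponentially small terms. Any two nearby points of $M^T$ lie in a common half. The claims follow because the $f_s$ are uniform embeddings with $f_s^*\Phi=0$.

(ii) We omit $s$. By Hypothesis \ref{hyp}, it is enough to show that $(f^T)^*\gamma_T\Phi$ is exact. The homotopy $\exp_{\tilde f}((1-\tau\psi_T)w)$ from $f$ to $\hat f$ has decaying velocity, so $\hat f^*\Phi$ has a decaying primitive on $\Sigma$. Since $\hat\Phi=\Phi-d(\psi_T\eta)$, the form $\hat f^*\hat\Phi$ also has a decaying primitive $\kappa$. Where $|t|\ge T$ we have $d\kappa=\tilde f^*\tilde\Phi=0$, so $\kappa=d\theta$ there by \eqref{eq:primitive}. Then
\[
\kappa-d\big(\psi(2|t|-2T)\,\theta\big)
\]
is a primitive of $\hat f^*\hat\Phi$ supported in $\{|t|\le T+\frac12\}$. Extend its parts on $\Sigma_1$ and $\Sigma_2$ by zero to $\Sigma^T$. Their sum is a primitive of $(f^T)^*\gamma_T\Phi$.

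(iii) The volume bound is clear. Compressing the neck gives a diffeomorphism from $\Sigma^T$ to the fixed manifold $\Sigma^1$. It is the identity on the compact parts, and scales the $t$-direction by a factor between $c/T$ and $1$. Let $g_*$ be the pullback of a fixed metric on $\Sigma^1$, and let $g$ be the induced metric. Only one direction is scaled, so for every form $\xi$
\[
c|\xi|_g\le|\xi|_{g_*}\le CT|\xi|_g,\qquad\vol_g\le CT\,\vol_{g_*}.
\]
By Hodge theory on $\Sigma^1$, each exact form $\xi$ has a primitive $\gamma$ with $\|\gamma\|_{L^2(g_*)}\le C\|\xi\|_{C^0(g_*)}$. Hence $\|\gamma\|_{L^2(g)}\le CT^{3/2}\|\xi\|_{C^0(g)}$.

Now let $\Pi\alpha=0$, and write $\alpha=\alpha'+\alpha''$ with $\alpha'$ coexact and $\alpha''$ exact for $g$. The forms $\alpha'$ and $*\alpha''$ are orthogonal to all closed forms. They are therefore the primitives of $d\alpha$ and $d{*\alpha}$ of least $L^2$ norm. So $\|\alpha\|_{L^2}\le CT^{3/2}\|D\alpha\|_{C^0}$, and \eqref{eq:schauder} gives $\|\alpha\|_2\le CT^{3/2}\|D\alpha\|_1$.
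\end{proof}

\section{The SLing map: existence and dependence on parameters}\label{sec:sling}

We next perturb nearly special Lagrangian submanifolds by a contraction argument, and deduce Theorem A. We then show that the perturbation remains small when it is differentiated along a family.

\subsection{Existence}

\begin{thm}[Theorem A1]\label{thm:A1}
Let $f\colon\Sigma\to M$ be a uniform embedding of a closed $n$-manifold in a manifold with a bounded Calabi--Yau structure. There is $c>0$, depending only on the constants implicit in these assumptions, with the following property. If $\phi=f^*\Phi$ is exact and $\|\phi\|_2\le c/(4\Lambda^2)$, then there is a unique $\alpha$ with
\[
F(\alpha)=0,\qquad\Pi\alpha=0,\qquad\|\alpha\|_2\le c/\Lambda.
\]
It is smooth and bounded, it satisfies $\|\alpha\|_2\le2\Lambda\|\phi\|_2$, and $f[\alpha]$ is a special Lagrangian embedding.
\end{thm}

\begin{proof}
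Take $c\le1/(4C_1)$, small enough for subsection \ref{ssec:F} to apply. By \eqref{eq:homotopy}, $F$ takes values in $\cE$. For $\|\alpha\|_2\le c/\Lambda$, the estimate \eqref{eq:near} gives
\begin{equation}\label{eq:half}
\|G(D-F'(\alpha))\beta\|_2\le\tfrac12\|\beta\|_2\quad\text{for all }\beta\in C^{2,\mu}.
\end{equation}
So $\alpha\mapsto\alpha-GF(\alpha)$ has Lipschitz constant $\frac12$ on the ball of radius $c/\Lambda$ in $\ker\Pi$. It moves $0$ by at most $\Lambda\|\phi\|_2\le c/(4\Lambda)$. It therefore has a unique fixed point in the ball, of norm at most $2\Lambda\|\phi\|_2$, and its fixed points are exactly the zeros of $F$. Lemma \ref{lem:local}(iii) shows that $\alpha$ is smooth and bounded. The map $f[\alpha]$ is an embedding because it is $C^1$-close to $f$.
\end{proof}

To apply the theorem to a given submanifold, write it locally as a graph over its tangent planes. The constant $c$ then depends only on the nearby ambient geometry, on bounds for the second fundamental form and its derivatives, and on the radius of a tubular neighbourhood.

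\begin{defin}
For $f$ and $\alpha$ as in Theorem \ref{thm:A1}, we put $\SLing(f(\Sigma))=f[\alpha](\Sigma)$.
\end{defin}

Since $\alpha=f^*(\iota_{v_\alpha}\omega)$, the condition $\Pi\alpha=0$ is the normalisation used in \cite[Definition 5.11]{Talbot}, from which we take the name.

\begin{thm}[Theorem A]\label{thm:A}
Let $M$ be a matching pair of asymptotically cylindrical Calabi--Yau manifolds satisfying Hypothesis \ref{hyp}, and let $L$ be a matching special Lagrangian in $M$. There are $T_0$, $\epsilon>0$ and constants $C_k$ such that, for $T>T_0$, the map $\SLing$ is defined on the approximate gluing of $L$. It moves that submanifold by a smooth normal field $v$ with $\|v\|_{C^k}\le C_ke^{-\epsilon T}$ for all $k$. The same constants serve for every $L_s$ with $s\in S$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:approx}, $\phi_s^T$ is exact and exponentially small, while $\Lambda$ grows polynomially. Hence Theorem \ref{thm:A1} applies for large $T$. The solution $\alpha$ is bounded, and $\|\alpha\|_2\le CT^{3/2}\|\phi_s^T\|_2$. So $\alpha$ and $v=v_\alpha$ are exponentially small, and Lemma \ref{lem:local}(i) gives the estimate for every $k$.
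\end{proof}

\begin{rmk}
The estimates \eqref{eq:near} and \eqref{eq:schauder}, and hence Proposition \ref{prop:approx}(iii), hold with the same proofs for maps $C^{k+1,\mu}\to C^{k,\mu}$, for any $k\ge0$. With Lemmas \ref{lem:local}(ii) and \ref{lem:algebra}, they give the list of sufficient conditions in \cite[Condition 5.1]{Talbot} for large $T$. The normal field constructed there is exponentially small and has the same normalisation as ours, so the two agree by uniqueness.
\end{rmk}

\subsection{Dependence on parameters}

\begin{prop}\label{prop:param}
Let $f_s$ be any bounded family of embeddings satisfying the hypotheses of Theorem \ref{thm:A1} with a common $\Lambda$. Suppose that $\Vol(\Sigma)\le\Lambda^2$ and $\|\phi_s\|_2+\|\partial_s\phi_s\|_2\le\varepsilon$ for all $s$. Then the solution $\alpha_s$ is smooth in $(x,s)$, and $\|\partial_s\alpha_s\|_2\le C\Lambda^2\varepsilon$.
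\end{prop}

\begin{proof}
Fix $s_0$. We first differentiate the projection $\Pi_s$. It is the difference of the orthogonal projections onto the closed and the exact one-forms, and the $L^2$ closures of these two spaces do not depend on $s$. Let $V$ be either closure, and let $p$ be the projection onto $V$ at $s_0$. Write the $L^2$ product at $s$ as $\langle Q_s\cdot,\cdot\rangle_{s_0}$, where $Q_s$ is a bounded family of bundle maps with $Q_{s_0}=\id$. The projection onto $V$ at $s$ is $(pQ_s|_V)^{-1}pQ_s$. Hence $\Pi_s$ is a smooth family of operators on $L^2$, and $\|\partial_s\Pi_s\|\le C$ at $s_0$.

At $s=s_0$ and $\alpha=\alpha_{s_0}$ we have
\[
GF'(\alpha)+\Pi=\id-G(D-F'(\alpha)).
\]
By \eqref{eq:half}, it follows that $(F'(\alpha),\Pi)$ is an isomorphism from $C^{2,\mu}$ to the sum of $\cE$ and the harmonic one-forms. Applying \eqref{eq:schauder} to $\Pi\beta$, we also obtain
\begin{equation}\label{eq:inverse}
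\|\beta\|_2\le2\Lambda\|F'(\alpha)\beta\|_1+C\|\Pi\beta\|_{L^2}.
\end{equation}

Now apply the implicit function theorem to $(s,\beta)\mapsto(F_s(\beta),\Pi_{s_0}\Pi_s\beta)$. The second component vanishes exactly when $\Pi_s\beta=0$, because $\Pi_{s_0}$ preserves the cohomology classes of closed forms. As $\|\alpha_{s_0}\|_2<c/\Lambda$, the resulting solution is $\alpha_s$ by uniqueness. So $s\mapsto\alpha_s$ is smooth into $C^{2,\mu}$, and Lemma \ref{lem:local}(iii) gives smoothness in $(x,s)$.

Differentiating the two equations at $s_0$ gives
\[
F'(\alpha)\partial_s\alpha=-(\partial_sF_s)(\alpha),\qquad\Pi\,\partial_s\alpha=-(\partial_s\Pi_s)\alpha.
\]
By Lemma \ref{lem:local}(ii), $\|(\partial_sF_s)(\alpha)\|_1\le\|\partial_s\phi_s\|_1+C\|\alpha\|_2\le C\Lambda\varepsilon$. Also $\|(\partial_s\Pi_s)\alpha\|_{L^2}\le C\Vol(\Sigma)^{1/2}\|\alpha\|_2\le C\Lambda^2\varepsilon$. Inserting these in \eqref{eq:inverse} completes the proof.
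\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We return to the setting of section \ref{sec:approx}. For $T>T_0$, the \emph{gluing map} is
\[
\cG_T(s)=\SLing\big(f_s^T(\Sigma^T)\big),\qquad s\in S,
\]
and $L^T=\cG_T(0)$. Its source and target are manifolds of the same dimension $m=b^1(\Sigma^T)$, by Theorems \ref{thm:pairs} and \ref{thm:mclean}. It remains only to show that it is an injective immersion.

\begin{thm}[Theorem B]\label{thm:B}
There is an open ball $U\subset S$ about $0$ such that, for all large $T$, the map $\cG_T$ is a diffeomorphism from $U$ onto an open neighbourhood of $L^T$ in the moduli space of special Lagrangians in $M^T$.
\end{thm}

\begin{proof}
Let $\alpha_s^T$ be the solution given by Theorem \ref{thm:A1} for $f_s^T$. By Propositions \ref{prop:approx} and \ref{prop:param}, it is smooth in $(x,s)$, so $\cG_T$ is smooth. The same results show that $\|\alpha_s^T\|_2+\|\partial_s\alpha_s^T\|_2\to0$ uniformly in $s$ as $T\to\infty$. Since $f_s^T=f_s$ where $|t|\le T-1$, we conclude that
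\begin{equation}\label{eq:converge}
f_s^T[\alpha_s^T]\longrightarrow f_s\quad\text{in }C^1(\Sigma'\times S),\text{ for every compact }\Sigma'\subset\Sigma.
\end{equation}

Evaluations on tangent vectors span the dual of $\cH$. Choose vectors $e_a\in T_{x_a}\Sigma$, for $a=1,\dots,m$, whose evaluations form a basis of the dual, and use them to identify $\cH$ with $\R^m$. For a small fixed $r$, let
\[
\Delta_a=\{\exp_{f(x_a)}v_\beta:\beta\in T^*_{x_a}\Sigma,\ |\beta|\le r\}
\]
be the normal disc to $L$ at $f(x_a)$. For large $T$ these discs also lie in $M^T$. Suppose that a submanifold $L'$ meets each $\Delta_a$ transversely in a single interior point $\exp v_{\beta_a}$. We then put
\[
\ev(L')=(\beta_1(e_1),\dots,\beta_m(e_m))\in\R^m.
\]
This defines a smooth function on an open subset of the moduli space of special Lagrangians in $M^T$.

For small $s$ we have $\ev(L_s)=(\zeta_s(e_a))_a=s+O(|s|^2)$. Choose the ball $U$ so that, on its closure, this map is defined and its derivative is within $\frac14$ of the identity. The part of $\cG_T(s)$ coming from outside a large compact set $\Sigma'$ misses the discs. So \eqref{eq:converge} and the implicit function theorem show that $\ev\circ\cG_T$ is defined on $U$ for large $T$, and converges uniformly with its first derivatives to $s\mapsto\ev(L_s)$.

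For large $T$, the derivative of $\ev\circ\cG_T$ is therefore within $\frac12$ of the identity throughout the convex set $U$. Hence $\ev\circ\cG_T$ is an injective immersion on $U$, and so is $\cG_T$. An injective immersion between manifolds of equal dimension is a diffeomorphism onto an open set.
\end{proof}

\end{document}
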